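# Explosion of the skeleton and power-law tails for a stochastic wave equation in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic wave equation with Riesz-correlated noise and a smooth coefficient $\sigma$, with $\sigma(0)\neq0$. In dimension $d\ge11$, the skeletons of the Stroock–Varadhan theorem are all locally bounded, and the small-noise laws are exponentially tight, if and only if $\sigma$ is affine. In large dimension, if the same spatial noise acts at Poisson times, every bounded non-constant $\sigma$ produces power-law tails. Both results come from an infinite cascade of focusing waves.

## 1. Introduction

This paper asks how much of the theory of stochastic wave equations in dimension at most three survives in high dimension. The equation is
$$
(\partial_t^2-\Delta)u^\varepsilon=\varepsilon\,\sigma(u^\varepsilon)\dot M,\qquad u^\varepsilon(0)=\partial_tu^\varepsilon(0)=0, \tag{1.1}
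$$
on $[0,T]\times\mathbb R^d$, $d\ge3$. The noise $\dot M$ is centred and Gaussian, with covariance $\delta(t-s)|x-y|^{-\beta}$, $\beta\in\,]0,2[$. We set
$$
\alpha=1-\beta/2,\qquad m=(d-3)/2 .
$$

Let $\xi$ be the centred Gaussian distribution on $\mathbb R^d$ with covariance $|x-y|^{-\beta}$. Its spectral measure is $\mu(d\zeta)=c|\zeta|^{\beta-d}d\zeta$. Its Cameron–Martin space $\mathcal H$ is $\dot H^{(d-\beta)/2}$, which contains $C_c^\infty$. Put $\mathcal H_T=L^2([0,T];\mathcal H)$ and $G(t)=\sin(t|D|)/|D|$. Equation (1.1) is understood in mild form. The *skeleton* associated with $g\in\mathcal H_T$ is the solution of
$$
\Phi^g(t)=\int_0^tG(t-s)\big(\sigma(\Phi^g(s))g(s)\big)\,ds. \tag{1.2}
$$
In the notation of [6], $g=|\cdot|^{-\beta}\star h$. For Lipschitz $\sigma$, both equations have a unique $L^2_{\rm loc}$-valued solution in every dimension (see the Appendix).

In dimension three, the solution of (1.1) has moments of all orders [3] and Hölder continuous paths [5]. Delgado-Vences and Sanz-Solé [6, 7] proved that its support in Hölder norm is the closure of the set of skeletons, following work of Millet and Sanz-Solé in dimensions one and two [10, 11]. Ortiz-López and Sanz-Solé [12] obtained the corresponding large deviation principle. These proofs use the fact that the kernel of $G(t)$ is a measure.

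For $d\ge4$ this fact is lost. Dalang and Mueller [4] constructed function-valued solutions, and Conus and Dalang [2] constructed a square integrable random field for every Lipschitz $\sigma$. However, [2] gives higher moments and Hölder continuity only for affine $\sigma$. One could hope to replace this restriction by smoothness, boundedness or ellipticity of $\sigma$. We prove three results pointing the other way. Each applies, for instance, to $\sigma(u)=2+\sin u$.

First, let $d\ge11$. For *every* smooth non-affine $\sigma$ with $\sigma(0)\neq0$, some skeleton explodes in finite time, and the laws of $u^\varepsilon(t,x)$ are not exponentially tight. Neither happens for affine $\sigma$ (Theorem 2.1). Thus the theorems of [6] and [12] cannot be extended as stated to these dimensions for any such non-affine coefficient.

Second, if $\sigma$ is also bounded, the $L^p$ norm of $u^1(t,x)$ grows at least like $p^{(d-3)/48}$ (Proposition 2.3). In dimension three it is $O(\sqrt p)$.

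Third, replace $\dot M$ by independent copies of $\xi$ acting at the points of a Poisson process. This noise is stationary, has independent increments and moments of all orders, and has the same covariance as $\dot M$. In large dimension, every bounded, smooth, non-constant $\sigma$ with $\sigma(0)\ne0$ then gives a solution with infinite moments (Theorem 3.1).

We do not decide whether, for smooth $\sigma$, the solution of the Gaussian equation (1.1) with fixed $\varepsilon$ has an infinite moment or discontinuous paths. The proof of Theorem 3.1 uses the absence of forcing between the Poisson times.

The mechanism is the following. If $u$ has a large slope $B$ across a spherical level set, then $\sigma(u)$ varies on the scale $1/B$. An impulse applied at that moment launches a wave that reaches the centre amplified by $B^m$. Near the centre, this wave has a steeper spherical level set of smaller radius, and the process repeats. The idea of such a cascade is due to Tao [13]. He used it to construct deterministic *systems* that blow up for $d\ge11$, in contrast with regularity for $d\le9$ (see [1]). In [13] the nonlinearity is built from the solution. Here it is scalar and prescribed, but a control or a noise is at our disposal.

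Section 2 treats the Gaussian equation and Section 3 the Poisson noise. Section 4 collects the deterministic lemmas used in both. The Appendix recalls the $L^2$ theory and an entropy inequality.

Section 3 is the most delicate part. The noise is neither radial nor smooth, and at each step we can afford to condition only finitely many Gaussian coordinates. The rest of the solution is controlled only in $L^2$, so it might focus too and destroy the cascade. We prevent this by choosing the focal point at random. This averaging is a local substitute for the stationarity used in [2].

We write $\mathcal B(x,r)$ for balls and $\mathcal B_r=\mathcal B(0,r)$. The operator $S_\Lambda$ is a smooth Fourier cutoff, equal to $1$ for $|\zeta|\le\Lambda$ and to $0$ for $|\zeta|\geq2\Lambda$, and $\dot S_\Lambda=S_\Lambda-S_{\Lambda/2}$. A symbol $q$ has *order zero* if $|\partial^aq(\zeta)|\le C_a|\zeta|^{-|a|}$. The constants $c,C$ may change between occurrences, but never depend on the step of a cascade.

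## 2. Explosion of the skeleton

**Hypothesis (S).** *The function $\sigma$ is $C^\infty$, its derivatives of order at least one are bounded, and $\sigma(0)\ne0$.*

If $\sigma(0)=0$, the solutions of (1.1) and (1.2) vanish identically.

**Theorem 2.1.** *Assume (S), and fix $t\in\,]0,T]$ and $x\in\mathbb R^d$.*

*(a) Suppose that $\sigma$ is not affine and that $d>6+2\sqrt{6-2\beta}$, which holds for every $\beta$ if $d\ge11$. There are $g\in\mathcal H_T$ and $t_n\uparrow T^*<t$ such that $\Phi^g$ is continuous on $[0,T^*[\,\times\mathbb R^d$ and $|\Phi^g(t_n,x)|\to\infty$. Moreover,*
$$
\inf_{R>0}\ \liminf_{\varepsilon\to0}\ \varepsilon^2\log\mathbb P(|u^\varepsilon(t,x)|>R)>-\infty. \tag{2.1}
$$

*(b) Suppose that $\sigma$ is affine. In every dimension, each skeleton is Hölder continuous of every order less than $\alpha$, and*
$$
\limsup_{\varepsilon\to0}\varepsilon^2\log\mathbb P(|u^\varepsilon(t,x)|>R)\le C-\log R .
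$$

The control in (a) can be delayed, so the explosion can be placed in any open subset of $]0,T[\,\times\mathbb R^d$. By (2.1), $u^\varepsilon(t,x)$ satisfies no large deviation principle with speed $\varepsilon^{-2}$ and a good rate function.

### 2.1. One step of the cascade

Assume the hypotheses of (a). Set $s=(3-\beta)/2$, $\kappa=\sqrt s$ and $K=2d$. The condition on $d$ reads $m>3/2+2\kappa$, so we can fix $\eta>0$ with
$$
m-\tfrac12-(s+\eta)/\kappa>1+\kappa. \tag{2.2}
$$
In this subsection $\nabla$ is the space-time gradient.

Let $\Psi$ be a smooth radial solution of the free wave equation. We call it *admissible at* $(t_*,\rho,B)$ if $B\ge\rho^{-\kappa}$ and $\varphi(t,x)=B^{-1}\Psi(t_*+\rho t,\rho x)$ satisfies, at $t=0$,
$$
\varphi=0,\qquad\partial_r\varphi=1,\qquad|\partial_t\varphi|\le\tfrac12\qquad\text{on }\{|x|=1\},
$$
$$
\|\nabla\varphi\|_{L^\infty(\mathcal B_4)}\le C_0,\qquad\|\nabla\varphi\|_{H^K(\mathcal B_4)}\le B^{1/2}.
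$$

**Proposition 2.2.** *Let $C_0$ be large, and then $\rho$ small enough. If $\Psi$ is admissible at $(t_*,\rho,B)$, there is a radial $g\in C_c^\infty$, supported in the window $|t-t_*|\le C\rho/B$, with $\|g\|_{\mathcal H_T}\le C\rho^\eta$ and the following properties.*

*The solution of $(\partial_t^2-\Delta)\Phi=\sigma(\Phi)g$ that equals $\Psi$ before the window is smooth, and $|\Phi-\Psi|\le1$ during the window. Afterwards, $\Phi$ equals a free wave $\Psi'$ that is admissible at $(t_*+\rho,\rho',B')$, with $\rho'\le C\rho/B$ and $|\Psi'(t_*+\rho,0)|\ge cB'$.*

*Proof.* The symbol $o(1)$ refers to $\rho\to0$, hence $B\to\infty$, uniformly over admissible waves. Energy estimates bound $\nabla\varphi(t)$ in $H^K(\mathcal B_{4-|t|})$ by $CB^{1/2}$ for $|t|\le1$. By Sobolev's embedding, the derivatives of $\varphi$ of order at most $d$ are $O(B^{1/2})$ there.

*The control.* Let $k_0,F,r_0$ be as in Lemma 4.2. Let $\theta$ be the value of $\partial_t\varphi(0,\cdot)$ on the unit sphere, and set $k(\tau)=(1-\theta)k_0((1-\theta)\tau)$. Fix a radial $\chi\in C_c^\infty(\{1/2<|x|<2\})$ equal to $1$ near the unit sphere. Define
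$$
g(t_*+\rho t,\rho x)=\rho^{-2}\gamma Bk(Bt)\chi(x),\qquad\gamma=B^{-1/2}\rho^{s+\eta}.
$$
By scaling, $\|g\|^2_{\mathcal H_T}\le C\gamma^2B\rho^{\beta-3}=C\rho^{2\eta}$. Put $A=\gamma B^m$. From (2.2) and $\rho\ge B^{-1/\kappa}$ we get
$$
A/B^{1+\kappa}\to\infty,\qquad A(\rho/B)^\kappa\to\infty. \tag{2.3}
$$

*Inside the window.* Use the variables $(\tau,X)=B(t,x)$ and write $\Phi=\psi+w$, where $\psi(\tau,X)=B\varphi(\tau/B,X/B)$. Then
$$
(\partial_\tau^2-\Delta_X)w=\gamma B^{-1}k(\tau)\chi(X/B)\sigma(\psi+w).
$$
Let $\|\cdot\|_*$ be the supremum of the $H^K$ norms over unit balls. It is an algebra norm, up to a constant, and $G(\tau)$ is bounded for it when $\tau$ is bounded.

On the support of the forcing, $|\psi|\le CB$ and $\nabla\psi$ is bounded in this norm. Indeed, first derivatives of $\psi$ are bounded, derivatives of order $2\le j\le d$ are $O(B^{3/2-j})$, and those of order $d<j\le K+1$ are $O(B^{3/2+d/2-j})$ in $L^2$. Hence $F_0=\chi(X/B)\sigma(\psi)$ satisfies $\|F_0\|_*\le CB$ and $\|\nabla_XF_0\|_*\le C$.

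The window has bounded length in $\tau$. A contraction argument therefore gives $\|w\|_*\le C\gamma$ there, and $w$ is smooth by persistence of regularity. Consequently $F_1=\chi(X/B)(\sigma(\psi+w)-\sigma(\psi))$ satisfies $\|F_1\|_*\le C\gamma$.

*The focused wave.* After the window, $w=w_0+w_1$, where $w_i$ is produced by the source $\gamma B^{-1}kF_i$. These sources are supported in $\mathcal B_{2B}$, and $\gamma B^{d/2-1}=AB^{1/2}$. Energy estimates give
$$
\|\nabla_X\nabla w_0\|_{H^{K-1}}\le CAB^{1/2},\qquad\|\nabla w_1\|_{H^K}\le C\gamma AB^{1/2}=o(A). \tag{2.4}
$$

We may pass to subsequences along which $\theta$ converges. The function $v\mapsto\sigma(B\varphi(\tau/B,1+v/B))$, with $\varphi$ written as a function of the radius, then converges to $\sigma(v+\theta\tau)$ in $C^d$ on compact sets. Its first two derivatives are bounded. Lemma 4.1 yields
$$
A^{-1}w_0(B+\Theta,X)\longrightarrow c_d\int k(\tau)\int_{\mathbb S^{d-1}}(\mathcal D^m\sigma)\big(\Theta-(1-\theta)\tau+\omega\cdot X\big)\,d\omega\,d\tau=F(\Theta,X),
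$$
in $C^1$ on compact sets. At $\tau=B$ and on $\mathcal B_{5r_0}$, we have $|\psi|\le CB^{3/2}$ and $\|\nabla\psi\|_{H^K}\le CB^{1/2}$. Both bounds are $o(A)$, by (2.3) and $\kappa>1/2$.

*The new configuration.* We have shown that $A^{-1}(\Phi,\nabla\Phi)$ at $\tau=B$ converges to $(F,\nabla F)(0,\cdot)$, uniformly on $\mathcal B_{5r_0}$. Thus $\Phi(B,\cdot)$ vanishes at a radius $r_*=r_0+o(1)$. Set
$$
\rho'=\rho r_*/B,\qquad B'=r_*\partial_r\Phi(B,r_*)=A(1+o(1)).
$$
The conditions on the unit sphere and the lower bound at the centre follow from Lemma 4.2. The gradient bound holds if $C_0>1+r_0\sup_{\mathcal B_{5r_0}}|\nabla F(0,\cdot)|$. By (2.4), the new $H^K$ norm is at most $CB^{1/2}$. Finally, (2.3) gives $CB^{1/2}\le(B')^{1/2}$ and $B'\ge(\rho')^{-\kappa}$. $\square$

### 2.2. Proof of Theorem 2.1

By translation we may take $x=0$.

(a) We first produce an admissible wave. Take $\rho$ small, $B=2\rho^{-\kappa}$ and $t_1=\rho/(2d)$. The free wave with initial position $0$ and initial velocity $q=a(|y|^2-b)$ is
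$$
a\big(t(|y|^2-b)+dt^3/3\big).
$$
Choose $b=\rho^2+dt_1^2/3$ and $a=B/(2t_1\rho^2)$. The associated $\varphi$ is then a polynomial depending only on $d$, with $\varphi=0$, $\partial_r\varphi=1$ and $\partial_t\varphi=1/6$ on the unit sphere at time $0$.

Cut $q$ off smoothly and radially outside $\mathcal B_1$. Apply the control $\sigma(0)^{-1}\tau^{-1}k_1(t/\tau)q$, where $k_1\in C_c^\infty(]0,1[)$ has integral one. As $\tau\to0$, the resulting free wave converges in $H^{K+2}$ to $G(t)q$. For small $\tau$ it is therefore admissible at some $(t_1,\rho_1,B_1)$, with $(\rho_1,B_1)$ close to $(\rho,B)$.

Now iterate Proposition 2.2. We obtain $t_{n+1}=t_n+\rho_n$ and $\rho_{n+1}\le\rho_n/2$, and the windows are disjoint. The sum $g$ of the controls belongs to $\mathcal H_T$, since $\sum_n\rho_n^{2\eta}<\infty$. Moreover $T^*=\lim t_n\le3\rho_1<t$, and $|\Phi^g(t_n,0)|\ge cB_n-1\to\infty$.

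To prove (2.1), keep the initial control and the first $n$ windows, and delay them so that $t_{n+1}$ becomes $t$. Call the result $g_n$; then $\|g_n\|_{\mathcal H_T}\le\|g\|_{\mathcal H_T}$. Given $R$, choose $n$ so that $|\Phi^{g_n}(t,\cdot)|>2R$ on a ball centred at $0$.

Let $\mathbb Q$ be the law of the noise shifted by $g_n/\varepsilon$. Its entropy relative to $\mathbb P$ is $\|g_n\|_{\mathcal H_T}^2/(2\varepsilon^2)$. By Lemma A.1 and Gronwall's lemma,
$$
\mathbb E_{\mathbb Q}\|u^\varepsilon(t)-\Phi^{g_n}(t)\|^2_{L^2(\mathcal B_1)}\le C_n\varepsilon^2 .
$$
Lemma A.2 then gives, for small $\varepsilon$,
$$
\mathbb P(|u^\varepsilon(t,0)|>R)\ge c_R\exp\big(-\|g\|^2_{\mathcal H_T}/\varepsilon^2\big).
$$

(b) These arguments are standard. Put $N_\nu(Z)=\int\langle\zeta\rangle^\nu|\hat Z|(d\zeta)$. For $0\le\nu<\alpha$, we have $\sup_{\zeta'}\int\langle\zeta+\zeta'\rangle^{2\nu-2}\mu(d\zeta)<\infty$. The Cauchy–Schwarz inequality therefore gives
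$$
N_\nu(G(t)(Zh))\le CN_0(Z)\|h\|_{\mathcal H},\qquad N_0\big((G(t)-G(t'))(Zh)\big)\le C|t-t'|^\nu N_0(Z)\|h\|_{\mathcal H}.
$$
For affine $\sigma$, (1.2) can thus be solved by Picard iteration in the norm $N_0$, and the solution is $\nu$-Hölder continuous.

Picard iteration for (1.1) gives $u^\varepsilon(t,0)=\sum_{n\ge1}\varepsilon^nI_n$, with $I_n$ in the $n$th Wiener chaos. Lemma A.1 and stationarity give $\mathbb EI_n^2\le C^n/n!$. Hypercontractivity [9] states that $\|I_n\|_p\le(p-1)^{n/2}\|I_n\|_2$ for $p\ge2$. Hence $\|u^\varepsilon(t,0)\|_p\le C$ for $p=\varepsilon^{-2}$, and Markov's inequality concludes. $\square$

### 2.3. Growth of the moments

A single step already has a consequence for fixed noise intensity.

**Proposition 2.3.** *Assume (S), with $\sigma$ bounded and non-constant, and let $d\ge14$, $t>0$. There is $c>0$ such that $\|u^1(t,x)\|_p\ge cp^{(d-3)/48}$ for all large $p$. In particular, $|u^1(t,x)|$ has no exponential moment if $d>51$.*

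*Proof.* Scaling replaces $\sigma$ by a multiple of itself, so we may take $t=1$ and $x=0$. By Lemma 4.2, there is $u_*$ with $\mathcal D^m\sigma(u_*)\ne0$. Set
$$
P=u_*+B(|y|^2-1)/2,\qquad\tau=B^{-4},\qquad\tau_0=B^{-14}.
$$
Let $q$ be a truncated quadratic polynomial, with all derivatives $O(B^5)$, such that $G(\tau)q=P$ on $\mathcal B_{10}$. With $\chi$ as above, shift the noise by
$$
g=\tau_0^{-1}\big(\sigma(0)^{-1}q\,1_{[0,\tau_0]}+\chi\,1_{[\tau,\tau+\tau_0]}\big),\qquad\|g\|_{\mathcal H_T}^2\le CB^{24}.
$$

We measure errors in $L^2$ with respect to the shifted law and to Lebesgue measure on fixed balls. On $[0,\tau_0]$ the solution is $O(B^{-7})$. Replacing $\sigma(u^1)$ by $\sigma(0)$ in the first impulse therefore costs $O(B^{-2})$ at all later times. The stochastic integral over $[0,\tau+\tau_0]$ is also $O(B^{-2})$. Hence $u^1=P+O(B^{-2})$ during the second impulse.

Let $\bar u$ be the free evolution of $u^1$ from time $\tau+\tau_0$. It follows that
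$$
\bar u(1)=\tau_0^{-1}\int_\tau^{\tau+\tau_0}G(1-s)(\chi\sigma(P))\,ds+W+O(B^{-2}),\qquad|W|\le CB^5 .
$$
By Lemma 4.1, the first term has modulus at least $cB^m$ on $\mathcal B_{c/B}$, and $m>5$. The $L^2$ norm of the constant $B^m$ on this ball is of order $B^{-3/2}$, which dominates the error. So, with shifted probability at least $1/2$, we have $|\bar u(1)|>cB^m$ on half of the ball.

Lemma A.2 gives $\mathbb P(|\bar u(1,0)|>cB^m)\ge e^{-CB^{24}}$. Under $\mathbb P$, $\bar u(1,0)$ is a conditional expectation of $u^1(1,0)$. We conclude by Jensen's inequality, taking $p=B^{24}$. $\square$

## 3. Power-law tails

Let $(T_i)$ be a Poisson process of rate one, and let $(\xi_i)$ be independent copies of $\xi$, independent of $(T_i)$. The equation driven by $\sum_i\delta_{T_i}\xi_i$ is
$$
u(t)=\sum_{T_i<t}G(t-T_i)\big(\sigma(u(T_i))\xi_i\big). \tag{3.1}
$$
Suppose that $\sigma$ is constant, or that $\sigma$ is bounded and $d=3$. Given $n$ impulses, $u(t,x)$ is then sub-Gaussian with variance at most $Cn$. It therefore has finite exponential moments.

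**Theorem 3.1.** *Let $d\ge2\cdot10^6$. There is $p_0=p_0(d,\beta)<\infty$ with the following property. For every bounded non-constant $\sigma$ satisfying (S), every $t>0$ and every $x$, the solution of (3.1) satisfies*
$$
\mathbb P(|u(t,x)|>R)\ge R^{-p_0}\qquad\text{for all large }R .
$$
*In particular, $\mathbb E|u(t,x)|^{p_0}=\infty$.*

We have made no attempt to optimize the bound on $d$. The proof constructs a probability $\mathbb Q$, of small relative entropy, under which $N$ steps of the cascade succeed. We take $(t,x)=(T,0)$.

### 3.1. Scales and decomposition of the solution

Set $L=300$ and $\kappa=\alpha/(m-5L/2)$. Since $m\ge10L^2$,
$$
9L^2\kappa\le1,\qquad6L\kappa\le\alpha/2 .
$$
For a small $\varrho_1$, to be fixed later, define
$$
B_n=\varrho_n^{-\kappa},\qquad\varrho_{n+1}=\varrho_nB_n^{-L},\qquad\text{so that}\quad B_{n+1}=B_n^{1+L\kappa}\le B_n^2 .
$$
Given $N\ge2$, let $t_n=T+\varrho_N-\rho_n$, where
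$$
\rho_0\in[3\varrho_1,4\varrho_1],\qquad\rho_n\in[\varrho_n,2\varrho_n]\quad(1\le n<N),\qquad\rho_N=\varrho_N. \tag{3.2}
$$
Thus $t_N=T$. Until Section 3.4, we condition on the Poisson points in $[0,T]$ being $t_0,\dots,t_{N-1}$, and denote the corresponding fields by $\xi_0,\dots,\xi_{N-1}$. Unless stated otherwise, constants do not depend on $N$, on $\varrho_1$ or on these times.

Let $u_*$, $c_0$ and $h_1,\dots,h_I$ be given by Lemma 4.3, and put $r_n=c_0/B_n$. Let $U_n,U_n'$ be auxiliary independent variables, uniform on $\mathcal B_1$. Define random centres by $x_1'=0$ and
$$
x_n=x_n'+\rho_nU_n',\qquad x_{n+1}'=x_n+r_n\rho_nU_{n+1}.
$$

The *level $n$ coordinates* are given by $(t,x)\mapsto(t_n+\rho_nt,\,x_n+\rho_nx)$. In these coordinates, the $n$th impulse acts as a copy of $\xi$ multiplied by
$$
\gamma_n=\rho_n^\alpha\asymp B_n^{5L/2-m}.
$$
In the same coordinates, set
$$
P_n=u_*+B_n(|x|^2-1)/2,\qquad Z_n=\chi\,\sigma(u(t_n)),\qquad\mathcal K=[0,1]\times\mathcal B_3,
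$$
where now $\chi\in C_c^\infty(\mathcal B_3)$ equals $1$ on $\mathcal B_2$. In the original variables, put $w_k(t)=G(t-t_k)(Z_k\xi_k)$ for $k\ge1$.

Choose a truncated quadratic polynomial $h_0$ such that, on the level $1$ cylinder $\mathcal K$, the wave $\sigma(0)G(t-t_0)h_0$ is a polynomial $\Pi$ with $\Pi(t_1)=P_1$. It has degree two in $x$, and its derivatives in level $1$ coordinates are $O(B_1)$. Put $w_0(t)=\sigma(0)G(t-t_0)(\xi_0-h_0)$.

Let $\lambda_n$ be the power of two in $[1/\rho_n,2/\rho_n[$, and define
$$
V_n=\Pi+S_{\lambda_n}\sum_{k<n}w_k,\qquad E_n=(1-S_{\lambda_n})\sum_{k<n}w_k(t_n).
$$
By finite speed of propagation, $u(t_n)=V_n(t_n)+E_n$ on $\mathcal B(x_n,3\rho_n)$. Let $\mathcal G_n$ be the event that, in level $n$ coordinates,
$$
\|V_n(0)-P_n\|_{C^d(\mathcal B_3)}\le B_n^{-10},\qquad\|V_n\|_{C^2(\mathcal K)}\le B_n^{2L},\qquad\|E_n\|_{L^2(\mathcal B_3)}\le B_n^{-4L}. \tag{3.3}
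$$

### 3.2. The change of measure

Under $\mathbb Q$, the variables $U_n,U_n'$ keep their joint law. We first draw $U_1'$, and let $\xi_0-h_0$ be an independent copy of $\xi$.

To describe step $n$, use level $n$ coordinates and drop the index from $B,\gamma,r$. Put $\delta=\rho_{n+1}/\rho_n\asymp B^{-L}$ and $t'=1-\delta$. Draw $U_{n+1}$, which determines $x'=rU_{n+1}$. Define
$$
J(f)=(f,\,B^{-1}\nabla_xf,\,B^{-2}\nabla_x^2f)(x'),
$$
$$
\mathcal J(h)=J\big(S_{\rho_n\lambda_{n+1}}G(t')(\gamma Z_nh)\big),\qquad\mathcal J_0(h)=J\big(G(t')(\gamma\sigma(P_n)h)\big).
$$
Let $\mathcal I_n$ be the event that $|\mathcal J(h_i)-\mathcal J_0(h_i)|\le\gamma B^{m-3}$ for all $1\le i\le I$, and set
$$
\Omega_n=\mathcal G_1\cap\mathcal I_1\cap\dots\cap\mathcal I_{n-1}\cap\mathcal G_n .
$$

Outside $\Omega_n\cap\mathcal I_n$, we draw $\xi_n$ from its original law and put $h_n'=h_n''=0$. On $\Omega_n\cap\mathcal I_n$, Lemma 4.3 shows that $\mathcal J$ is invertible on the span of $h_1,\dots,h_I$, with inverse of norm at most $CB^{2-5L/2}$. In the present coordinates, $P_{n+1}=P'+P''$, where
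$$
P'=u_*+\tfrac12B_{n+1}\big(\delta^{-2}|x-x'|^2-1\big),\qquad P''=B_{n+1}\big(\tfrac12|U_{n+1}'|^2-\delta^{-1}U_{n+1}'\cdot(x-x')\big).
$$
Define $h_n',h_n''$ in that span by
$$
\mathcal J(h_n')=J(P'-V_n(t')),\qquad\mathcal J(h_n'')=J(P'').
$$
The right-hand sides are $O(B^{2L})$ and $O(B^{L+1})$. Therefore
$$
\|h_n'\|_{\mathcal H}\le1,\qquad\|h_n''\|_{\mathcal H}\le CB^{3-3L/2}. \tag{3.4}
$$

The components of $\mathcal J$ are represented by vectors spanning a subspace of $\mathcal H$ of dimension at most $I$. Draw $\xi_n^\circ$ from the law of $\xi$ conditioned on its projection onto this subspace having norm at most $B^{-10L}$. Then draw $U_{n+1}'$ independently, and set
$$
\xi_n=\xi_n^\circ+h_n'+h_n''.
$$

We record three properties of this construction.

First, the conditioning event is symmetric and has probability at least $cB^{-10LI}$. The Cameron–Martin formula and the chain rule for entropy give
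$$
H(\mathbb Q|\mathbb P)\le C(\varrho_1)+\sum_{n<N}(C+10LI\log B_n). \tag{3.5}
$$

Second, let $\ell$ be a linear functional determined by the past and the auxiliary variables. Given these data,
$$
\mathbb E_{\mathbb Q}|\ell(\xi_n)|^2\le C\,\mathbb E|\ell(\xi)|^2. \tag{3.6}
$$
Indeed, the orthogonal component of $\xi_n^\circ$ keeps its law, while its projection and the two shifts have bounded norm.

Third, define in the original variables $F_1=0$ and
$$
F_{n+1}=(1-S_{\lambda_{n+1}})G(t_{n+1}-t_n)(Z_nh_n'').
$$
Then $E_n-F_n$ is independent of $U_n'$. Only $F_n$ carries information about this last displacement of the centre, and it has one more derivative than the source that produces it.

### 3.3. Estimates under the new measure

**Lemma 3.2.** *We have $\mathbb Q(\Omega_n\setminus\mathcal I_n)\le C/B_n$.*

*Proof.* We estimate $\gamma^{-1}(\mathcal J(h_i)-\mathcal J_0(h_i))$ in three parts. Let $l$ be the integer in $]d/2+1,d/2+2]$, so that $G(t')$ maps $H^l$ to $C^2$.

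Replacing $\sigma(u(t_n))$ by $\sigma(V_n(0))$ changes the source by $O(B^{-4L})$ in $L^2$. It changes the truncated wave by $O(B^{-3L})$ in $H^2$. Since $x'$ is uniform on $\mathcal B_r$, the mean square norm of the change in $J$ is at most $CB^{d/2-3L}$. This change exceeds $B^{m-4}$ with probability at most $C/B$.

Replacing $\sigma(V_n(0))$ by $\sigma(P_n)$ changes the source by $O(B^{l-10})$ in $H^l$. Removing the Fourier cutoff then costs $O(B^{l+1-L})$ in $C^2$. Both errors are $o(B^{m-3})$. $\square$

The next lemma separates the part of the source that depends on $U_n'$.

**Lemma 3.3.** *Fix $\chi_1\in C_c^\infty(\mathcal B_3)$. On $\Omega_n$, in level $n$ coordinates,*
$$
\chi_1\sigma(u(t_n))=\sum_{j\in\mathbb Z}\ell_jf_j+Z',
$$
*where:*

*(i) $\hat\ell_j$ is supported in $|\zeta|\le2B^{13}$, and $\|\ell_j\|_\infty+\|\ell_j\|_2\le C$;*

*(ii) the $f_j$, as functions of the original variable, are independent of $U_n'$, and $\|f_j\|_2\le C\langle j/B^6\rangle^{-2}$;*

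*(iii) $\|Z'\|_2\le C\big(B^{-6}\|F_n\|_{H^1(\mathcal B_3)}+B^{-d}\big)$.*

*Proof.* Write $V=V_n(0)$, $F=F_n$ and $e=E_n-F_n$. Let $\theta_0\in C_c^\infty(]-\pi,\pi[)$ equal $1$ on $[-2,2]$. For $z\in\mathbb R$, expand in Fourier series on $|v|\le\pi B^6$:
$$
\theta_0(v/B^6)\sigma(v+z)=\sum_jc_j(z)e^{ib_jv},\qquad b_j=j/B^6 .
$$
Since $\sigma$ and all its derivatives are bounded, $|c_j(z)|\le C_M\langle b_j\rangle^{-M}$ for every $M$, uniformly in $z$.

By (3.3), $|V|\le B^6$. Thus $\sum_jc_j(e)e^{ib_j(V+F)}$ equals $\sigma(V+F+e)$ wherever $|F|\le B^6$. Both functions are bounded, so they differ by at most $CB^{-6}|F|$ everywhere.

Take $\ell_j=S_{B^{13}}(\chi_1e^{ib_j(V+F)})$, and let $f_j$ be $c_j(e)$ times the indicator of $\mathcal B(x_n',4\rho_n)$. Properties (i) and (ii) follow. For (iii), note that
$$
\|\chi_1e^{ib_jV}\|_{H^d}\le C(\langle b_j\rangle B)^d,\qquad\|\chi_1e^{ib_jV}(e^{ib_jF}-1)\|_{H^1}\le C\langle b_j\rangle^2B\|F\|_{H^1(\mathcal B_3)}.
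$$
The Fourier truncation therefore costs at most $C\langle b_j\rangle^d\big(B^{-12d}+B^{-12}\|F\|_{H^1(\mathcal B_3)}\big)$ in $L^2$. Summing against $|c_j|$ adds a factor $CB^6$. $\square$

**Lemma 3.4.** *Let $1\le k<n$, and let $z$ be a point of $\mathcal K$ with fixed level $n$ coordinates. Measure derivatives and frequencies in level $k$ coordinates. If $\varrho_1$ is small, then for every space-time multi-index $a$,*
$$
\|1_{\Omega_k}\partial^aS_\Lambda w_k(z)\|_{L^2(\mathbb Q)}\le C_a\Lambda^{|a|}B_k^{5L/2+2}\qquad(\Lambda\ge1), \tag{3.7}
$$
$$
\|1_{\Omega_k}\partial^a\dot S_\Lambda w_k(z)\|_{L^2(\mathbb Q)}\le C_a\Lambda^{|a|-\alpha}B_k^{-6L}\qquad(\Lambda\ge B_k^{30}). \tag{3.8}
$$

*Proof.* Drop the index $k$ from $B,\gamma,r$. The spatial coordinate of $z$ at level $k$ is $rU_{k+1}+y$, where $|y|\le r$ and $y$ is independent of the past and of $U_{k+1}$. By (3.6), for any compactly supported bounded multiplier $q$,
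$$
\mathbb E_{\mathbb Q}\big[1_{\Omega_k}|q(D)(Z_k\xi_k)(z)|^2\big]\le Cr^{-d}\,\mathbb E_{\mathbb Q}\big[1_{\Omega_k}\mathbb E_\xi\|q(D)(Z_k\xi)\|^2_{L^2(\mathcal B_{2r})}\big], \tag{3.9}
$$
where $\xi$ is an independent copy. Since $\|Z_k\|_2\le C$ and $\gamma r^{-d/2}\le CB^{5L/2+3/2}$, Lemma A.1 gives (3.7).

For (3.8), set
$$
Y_k=\big\|1_{\Omega_k}\|F_k\|_{H^1(\mathcal B_3)}\big\|_{L^2(\mathbb Q)},\qquad A_k=B^6+B^{m-9/2}Y_k .
$$
We claim that, if $q$ has order zero and is supported in $|\zeta|\ge B^{29}$, then for $|t|\le1$ and $1\le i\le I$,
$$
r^{-d/2}\big\|1_{\Omega_k}q(D)e^{it|D|}(Z_kh_i)\big\|_{L^2(\mathbb Q\times\mathcal B_{2r})}\le CA_k. \tag{3.10}
$$

Apply Lemma 3.3 with $\chi_1=h_i$. By Plancherel's identity, $Z'$ contributes at most $C(B^{d/2-6}Y_k+1)$. By Lemma 4.4, the norm on $\mathcal B_{2r}$ of the term $\ell_jf_j$ is at most
$$
C\|e^{it|D|}f_j\|_{L^2(\mathcal B_{4r})}+Cr^{d/2}\|f_j\|_2 .
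$$
Now drop the indicator of $\Omega_k$ and average over $U_k'$. In the original variables $f_j$ stays fixed, while the centre of the ball is uniform on $\mathcal B(x_k',\rho_k)$. The mean square of the displayed quantity is thus at most $Cr^d\|f_j\|_2^2$. Summing the norms over $j$ proves (3.10).

If $q$ is moreover supported in $|\zeta|\le2\Lambda$, the same argument applies to $Z_k\xi$. Use $\chi_1=\chi$, and apply Lemma 4.4 to $S_{4\Lambda}(f_j\xi)$. Lemma A.1 then gives the bound $C\Lambda^{\beta/2}A_k$. Together with (3.9), this bounds the left-hand side of (3.8) by
$$
C\gamma\Lambda^{|a|-\alpha}A_k. \tag{3.11}
$$

It remains to control $Y_k$. In level $k$ coordinates, $F_{k+1}$ has frequencies at least $1/\delta$. Hence $F_{k+1}$ and $\delta\nabla_xF_{k+1}$ are finite sums of terms $q(D)e^{\pm it'|D|}(Z_kh_i)$, with $q$ as in (3.10) and coefficients at most $C\delta\gamma\|h_k''\|_{\mathcal H}$. Use (3.4), and average over $U_{k+1}$ as before. We obtain
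$$
Y_{k+1}\le CB^{3-m}A_k\le C\big(B^{9-m}+B^{-3/2}Y_k\big).
$$
Since $Y_1=0$ and $B_{k+1}^{-9L}\ge B^{-9L-1}$, induction gives $Y_k\le B_k^{-9L}$ when $\varrho_1$ is small. Substitution in (3.11) proves (3.8). $\square$

**Lemma 3.5.** *We have $\mathbb Q(\mathcal G_1^c)\le C/B_1$ and $\mathbb Q\big((\Omega_n\cap\mathcal I_n)\setminus\mathcal G_{n+1}\big)\le C/B_n$.*

*Proof.* Under $\mathbb Q$, $w_0$ is a stationary Gaussian field independent of the centres. In the original variables, $\|\partial^a\dot S_\Lambda w_0\|_{L^2(\mathbb Q)}\le C\Lambda^{|a|-\alpha}$ at each point. In level $1$ coordinates, every derivative of $S_{\lambda_1}w_0$ is $O(\rho_1^\alpha)$ in $L^2(\mathbb Q)$. The first assertion follows from Sobolev's embedding and Markov's inequality.

For the second, all bounds below are in $L^2(\mathbb Q)$, restricted to $\Omega_n\cap\mathcal I_n$. Pointwise bounds on all derivatives give uniform bounds on $\mathcal K$, again by Sobolev's embedding.

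Let $\Lambda_k$ be the power of two with $\Lambda_k\rho_k\in[B_k^{30},2B_k^{30}[$ for $k\ge1$, and let $\Lambda_0=\lambda_1$. Split
$$
w_k=S_{\Lambda_k}w_k+\sum_{\Lambda>\Lambda_k}\dot S_\Lambda w_k,
$$
where $\Lambda$ runs over powers of two. Since $B_k^{-6L}\asymp\rho_k^{6L\kappa}$ and $6L\kappa\le\alpha/2$, (3.8) gives, in the original variables and on the level $n+1$ cylinder,
$$
\sum_{k\le n:\ \Lambda_k<\Lambda}\|\partial^a\dot S_\Lambda w_k\|\le C\Lambda^{|a|-6L\kappa}. \tag{3.12}
$$
Summing over $\Lambda>\lambda_{n+1}$ shows that $E_{n+1}=O(B_{n+1}^{-6L})$ at each point.

We now use level $n+1$ coordinates. By (3.12), the high-frequency pieces contribute $O(B_{n+1}^{-6L})$ to each derivative of $V_{n+1}$ of order $j\ge1$. By (3.7), the piece $S_{\Lambda_k}w_k$, $k\ge1$, contributes at most
$$
CB_k^{5L/2+2}\big(B_k^{30-L}\rho_{n+1}/\rho_{k+1}\big)^j .
$$
Sum over $k$, and include $\Pi$ and $S_{\lambda_1}w_0$. With $L=300$, we find that:

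- space-time derivatives of $V_{n+1}$ of order $j\ge1$ are $O(B_{n+1}^{2L-10})$;
- spatial derivatives of order $j\ge3$ are $O(B_n^{-58})$, hence $O(B_{n+1}^{-29})$.

Finally, consider the Taylor polynomial of degree two of $V_{n+1}(t_{n+1})-P_{n+1}$ at $x_{n+1}'$. By the choice of $h_n'$ and $h_n''$, only two terms contribute to it.

The first is $(S_{\lambda_{n+1}}-S_{\lambda_n})\sum_{k<n}w_k$. It is $O(B_n^{-6L})$ with its derivatives, by (3.12).

The second has jet $\mathcal J(\xi_n^\circ)$, of modulus at most $B_n^{-10L}\|\mathcal J\|$. The proof of (3.7), with $\Lambda\asymp B_n^L$, bounds $\|\mathcal J\|$ by $CB_n^{9L/2+2}$. This jet is therefore $O(B_n^{-5L})$. Passing to level $n+1$ coordinates does not increase it, since $B_n\delta\le1$.

Taylor's formula now gives $\|V_{n+1}(0)-P_{n+1}\|_{C^d(\mathcal B_3)}=O(B_{n+1}^{-29})$. The bound on the time derivative then controls $V_{n+1}$ itself on $\mathcal K$. Each of the three quantities in (3.3) is thus smaller than its threshold, in $L^2(\mathbb Q)$, by a factor at least $cB_{n+1}$. Markov's inequality concludes. $\square$

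### 3.4. Proof of Theorem 3.1

By Lemmas 3.2 and 3.5, we can fix $\varrho_1$ so that $\mathbb Q(\Omega_N)\ge1/2$ for every $N$ and all times satisfying (3.2).

On $\Omega_N$, (3.3) shows that $|u(T,\cdot)|>B_N/8$ on at least half of $\mathcal B(x_N,\rho_N/2)$. This ball lies in $\mathcal B_1$ and has volume $cB_N^{-d/\kappa}$.

Since $\log B_n$ grows geometrically, $\sum_{n\le N}\log B_n\le C(d,\beta)\log B_N$. Lemma A.2 and (3.5) therefore give
$$
\mathbb P\big(|u(T,0)|>B_N/8\ \big|\ t_0,\dots,t_{N-1}\big)\ge cB_N^{-p_1},
$$
where $p_1$ depends only on $d$ and $\beta$, and $c>0$ does not depend on $N$ or on the times.

The probability that the Poisson points in $[0,T]$ form a configuration satisfying (3.2) is
$$
e^{-T}\varrho_1\prod_{n=1}^{N-1}\varrho_n\ge cB_N^{-p_2},\qquad p_2=p_2(d,\beta).
$$
Given a large $R$, choose $N$ with $B_{N-1}<8R\le B_N$. Then $B_N\le(8R)^2$, and the theorem follows with $p_0=2(p_1+p_2)+1$. $\square$

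## 4. Auxiliary results

Let $\chi_+^a(w)=w_+^a/\Gamma(a+1)$, continued analytically in $a$. We use the following facts from [8, Sections 3.2 and 6.2]:
$$
(\chi_+^a)'=\chi_+^{a-1},\qquad w\chi_+^a=(a+1)\chi_+^{a+1},
$$
and, for $t>0$, the kernel of $G(t)$ is $\frac12\pi^{(1-d)/2}\chi_+^{-m-1}(t^2-|x|^2)$.

Define $\mathcal D^a\psi=\chi_+^{-a-1}\star\psi$. This makes sense for sufficiently smooth $\psi$ of growth $O(|v|^J)$, $J<a$. For integer $a$, it is the usual derivative.

**Lemma 4.1.** *Let $h\in C_c^\infty(\{1/2<|y|<2\})$. Suppose that $\psi_B\to\psi$ in $C^d$ on compact sets as $B\to\infty$, and that*
$$
|\psi_B|+|\psi_B'|+|\psi_B''|\le C(1+|v|)^J\quad\text{on }[-B/2,B],\qquad J<m .
$$
*Put $f_B(y)=h(y)\psi_B(B(|y|-1))$. There is $c_d>0$ such that*
$$
B^{-m}\big(G(1+\Theta/B)f_B\big)(X/B)\longrightarrow c_d\int_{\mathbb S^{d-1}}h(\omega)(\mathcal D^m\psi)(\Theta+\omega\cdot X)\,d\omega,
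$$
*in $C^2$ on compact sets of $(\Theta,X)$.*

*Proof.* With $t=1+\Theta/B$ and $x=X/B$, polar coordinates give
$$
G(t)f_B(x)=c\int_{\mathbb S^{d-1}}\int\chi_+^{-m-1}(t-r)(t+r)^{-m-1}r^{d-1}f_B(x+r\omega)\,dr\,d\omega .
$$
Substitute $r=t-w/B$. By homogeneity, $\chi_+^{-m-1}(t-r)\,dr$ becomes $B^m\chi_+^{-m-1}(w)\,dw$. On the support of the integrand,
$$
B(|x+r\omega|-1)=\Theta-w+\omega\cdot X+O(1/B),
$$
and the error remains $O(1/B)$ after differentiation.

The test function therefore converges, with enough derivatives, on compact sets of $w$. For $w\ge1$, the integrand and its first two derivatives in $(\Theta,X)$ are bounded by $Cw^{J-m-1}$. Dominated convergence applies. $\square$

**Lemma 4.2.** *Assume (S), with $\sigma$ not affine. For $a>1$, the function $\mathcal D^a\sigma$ is smooth and bounded, and its Fourier transform is not supported at the origin.*

*If $m>1$, there are $k_0\in C_c^\infty(\mathbb R)$ and $r_0>0$ such that the function*
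$$
F(\Theta,X)=c_d\int_{\mathbb S^{d-1}}(k_0\star\mathcal D^m\sigma)(\Theta+\omega\cdot X)\,d\omega,
$$
*which is radial in $X$, satisfies*
$$
F(0,r_0)=0,\qquad r_0\partial_rF(0,r_0)=1,\qquad r_0|\partial_\Theta F(0,r_0)|\le\tfrac14,\qquad F(0,0)\ne0 .
$$

*Proof.* We have $\mathcal D^a\sigma=\chi_+^{-a}\star\sigma'$, and the kernel is integrable at infinity. This gives boundedness. The Fourier transform of $\chi_+^{-a-1}$ is smooth and non-zero away from the origin. If the spectrum of $\mathcal D^a\sigma$ were contained in $\{0\}$, so would be that of $\sigma$. Then $\sigma$ would be a Lipschitz polynomial, hence affine.

Let $b\ne0$ belong to the spectrum of $f=\mathcal D^m\sigma$. If a compactly supported distribution annihilates all translates of $f$, its Fourier transform vanishes at $\pm b$. It therefore annihilates $\cos(b\,\cdot)$. By the Hahn–Banach theorem, $\cos(b\,\cdot)$ lies in the closure of $\{k\star f:k\in C_c^\infty\}$ in $C^\infty(\mathbb R)$.

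Replacing $k_0\star f$ by this cosine gives $F=\cos(b\Theta)j(b|X|)$. Here $j$ is a normalized Bessel function, which is non-zero at the origin and has a simple positive zero. Also, $\partial_\Theta F(0,\cdot)=0$. A close approximation of the cosine, multiplied by a suitable constant, has all the required properties. $\square$

**Lemma 4.3.** *Assume (S), with $\sigma$ bounded and non-constant, and let $m>3$. Set $I=(d+1)(d+2)/2$. There are $u_*\in\mathbb R$, $c_0>0$ and $h_1,\dots,h_I\in C_c^\infty(\{1/2<|y|<2\})$ with the following property.*

*Let $P=u_*+B(|y|^2-1)/2$, $|x'|\le c_0/B$ and $|t'-1|\le B^{-2}$. For large $B$, the map*
$$
h\longmapsto(f,\,B^{-1}\nabla f,\,B^{-2}\nabla^2f)(x'),\qquad f=G(t')(\sigma(P)h),
$$
*is invertible on the span of the $h_i$, with inverse of norm at most $CB^{2-m}$.*

*Proof.* Put $a_i=\mathcal D^i\sigma/\Gamma(i+1)$, so that $a_i'=(i+1)a_{i+1}$. By Lemma 4.2, $a_{m-2}$ is bounded and non-constant. Thus $a_{m-2}^2$ is not convex, and $a_{m-2}a_m<0$ on some interval.

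We claim that, at some point $u_*$ of this interval, the vectors $(a_i,a_{i+2})$, $i=m-2,m-1,m$, span $\mathbb R^2$. Otherwise $a_{i+2}=\lambda a_i$ on the interval for these three indices, with $\lambda=a_m/a_{m-2}<0$. Differentiating gives $2\lambda a_{i+1}=\lambda'a_i$ for $i=m-2,m-1$. Hence $a_m=(\lambda'/2\lambda)^2a_{m-2}$, a contradiction.

Consider controls $h=\tilde h(y)\big((|y|^2-1)/2\big)^j$, with $j\in\{0,1,2\}$. By Lemma 4.1, $B^{j-m}f(X/B)$ converges in $C^2$ to
$$
c_d\int_{\mathbb S^{d-1}}\tilde h(\omega)\,\mathcal D^m\big(v^j\sigma(u_*+v)\big)(\omega\cdot X)\,d\omega .
$$
By the identities for $\chi_+^a$, the derivative of order $l\le2$ of this limit at $X=0$ is
$$
c_d\,\Gamma(m+l+1)\,a_{m+l-j}(u_*)\int_{\mathbb S^{d-1}}\tilde h(\omega)\,\omega^{\otimes l}\,d\omega .
$$

Since $a_m(u_*)\ne0$, spherical harmonics of degree one, with $j=1$, give every gradient. Those of degree two, with $j=2$, give every traceless Hessian. By the claim, $\tilde h=1$ on the sphere, with $j=0,1,2$, gives every pair consisting of a value and a trace.

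Select a basis from these controls. The limiting matrix is invertible at $X=0$, hence uniformly for $|X|\le c_0$. Its columns were normalized by factors $B^{m-j}\ge B^{m-2}$, which gives the stated bound. $\square$

The last lemma says that a slowly varying factor cannot redirect a high-frequency wave.

**Lemma 4.4.** *Let $0<r\le1\le\nu$ and $\Lambda\ge4(\nu/r)^2$. Let $q$ have order zero and be supported in $|\zeta|\ge\Lambda$. Suppose that $\hat\ell$ is supported in $|\zeta|\le\nu$ and that $\|\ell\|_\infty+\|\ell\|_2\le1$. Then, with $U=e^{it|D|}$ and $|t|\le1$,*
$$
\|q(D)U(\ell f)\|_{L^2(\mathcal B(x,r))}\le C\|Uf\|_{L^2(\mathcal B(x,2r))}+Cr^{d/2}\|f\|_2 .
$$

*Proof.* The operator $\mathcal T=q(D)U\ell U^{-1}$ is bounded on $L^2$. Applied to the restriction of $Uf$ to $\mathcal B(x,2r)$, it gives the first term. For the rest, write
$$
\mathcal T=(2\pi)^{-d}\int\hat\ell(\zeta')e^{i\zeta'\cdot y}p_{\zeta'}(D)\,d\zeta',\qquad p_{\zeta'}(\zeta)=q(\zeta+\zeta')e^{it(|\zeta+\zeta'|-|\zeta|)} .
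$$
The symbol $p_{\zeta'}$ is supported in $|\zeta|\ge\Lambda/2$, and $|\partial^ap_{\zeta'}|\le C_a(\nu/|\zeta|)^{|a|}$. Integrating by parts $4d$ times bounds the $L^1$ norm of its kernel outside $\mathcal B_r$ by
$$
C(r\Lambda)^d\big(\nu/(r\Lambda)\big)^{4d}\le C\Lambda^{-d}.
$$
Since $\|\hat\ell\|_1\le C\nu^{d/2}$ and $\nu^{d/2}\Lambda^{-d}\le r^{d/2}$, Young's inequality gives the second term. $\square$

## Appendix

The following estimate is the basis of the $L^2$ theory in [2, 4].

**Lemma A.1.** *For deterministic $Z\in L^2(\mathbb R^d)$ and $h\in\mathcal H$,*
$$
\mathbb E\|q(D)(Z\xi)\|_2^2\le C\|Z\|_2^2\,\sup_{\zeta'}\int|q(\zeta+\zeta')|^2\mu(d\zeta),
$$
$$
\|q(D)(Zh)\|_2^2\le\|h\|_{\mathcal H}^2\,\mathbb E\|q(D)(Z\xi)\|_2^2 .
$$
*The supremum is finite if $|q|\le C\langle\zeta\rangle^{-1}$. It is at most $C\Lambda^\beta$ if $|q|\le1_{\mathcal B_\Lambda}$.*

*Proof.* The first inequality follows from Plancherel's identity, and the second from the Cauchy–Schwarz inequality. The bounds on the supremum follow by rearrangement, since the density of $\mu$ is radially decreasing and $\beta<2$. $\square$

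Let $\sigma$ be Lipschitz. By Lemma A.1 and finite speed of propagation, Picard iteration converges in the norms
$$
\sup_{t\le T}\big(\mathbb E\|u(t)\|^2_{L^2(\mathcal B_{R-t})}\big)^{1/2},\qquad R>T.
$$
This gives existence and uniqueness for (1.1), for (1.2), and for (1.1) with shifted noise. Equation (3.1) is solved recursively.

Under $\mathbb P$, the solutions of (1.1) and (3.1) are stationary in space, and for (3.1) this remains true given the Poisson times. Their mollifications therefore converge in $L^2(\Omega)$ at each point. This defines $u(t,x)$, whose law does not depend on $x$. For (1.1), it is the random field of [2].

**Lemma A.2.** *Let $X$ be a measurable random field that is stationary under $\mathbb P$. Let $O$ be the event that $|X|>R$ on a subset of $\mathcal B_1$ of measure at least $v$. If $\mathbb Q(O)\ge1/2$, then*
$$
\mathbb P(|X(0)|>R)\ge\frac{v}{4|\mathcal B_1|}\exp\big(-2H(\mathbb Q|\mathbb P)\big).
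$$

*Proof.* The standard entropy inequality $H(\mathbb Q|\mathbb P)\ge\mathbb Q(O)\log(1/\mathbb P(O))-\log2$ gives $\mathbb P(O)\ge\frac14e^{-2H(\mathbb Q|\mathbb P)}$. By stationarity and Fubini's theorem, $|\mathcal B_1|\,\mathbb P(|X(0)|>R)\ge v\,\mathbb P(O)$. $\square$
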